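\documentclass[12pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\ay{\mathbf{i}}
\def\ee{\mathbf{e}}
\def\vf{\varphi}
\def\ve{\varepsilon}
\def\um{\underline{m}}
\def\uo{\underline{0}}
\def\ua{\underline{a}}
\def\hx{\hat{\mathsf{x}}}
\def\hy{\hat{\mathsf{y}}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cQ{\mathcal{Q}}
\def\cF{\mathcal{F}}
\def\sD{\mathscr{D}}

\begin{document}

\title{$K_2$, Floquet functions, and quantum curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

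\begin{abstract}
We give short proofs of the two theorems of Doran, Kerr and Sinha Babu on regulators of $K_2$-classes on mirror curves. Their first theorem says that the zeroes of a higher normal function are eigenvalues of a quantum curve of genus one, and account for a density-one subset of its spectrum. We identify each eigenspace with the space of sections of a degree-zero line bundle. This removes the need to count eigenvalues, and gives an exact criterion on every smooth fiber. Their second theorem evaluates regulator periods at the maximal conifold point by dilogarithms. We obtain it from Jensen's formula.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

A Laurent polynomial in $x,y$ defines both a curve in $(\CC^*)^2$ and, by Weyl quantization, a difference operator on $L^2(\RR)$. The conjectures of \cite{GHM,CGM} describe the spectrum of this operator in terms of topological string theory. Doran, Kerr and Sinha Babu \cite{DKS} drew from them two predictions about the regulator of the symbol $\{-x,-y\}$, which are the subject of their Theorems A and B. Our purpose is to prove these theorems using only classical analysis.

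Let $\Delta$ be a reflexive polygon. Let $\vf$ be the Laurent polynomial with Newton polygon $\Delta$ and constant term $0$ whose edge polynomials are powers of $1+w$. Write $E_a$ for the toric compactification of the curve $\vf+a=0$, and $U\subset\CC$ for the cofinite set over which $E_a$ is smooth (of genus one). For $a\in U$, the regulator of $\{-x,-y\}$ determines a point $\nu(a)$ of the Jacobian $J(E_a)$; this is the \emph{higher normal function}. Let $\hat\vf$ be the quantization of $\vf$ at $\hbar=2\pi$, made self-adjoint by the Friedrichs extension as in \cite{DKS,LST}.

\begin{thma}[Lemmas \ref{lQ}, \ref{lF} and Theorem \ref{tA}]
Suppose that $\Delta$ lies in $\RR\times[-1,1]$. Then $\hat\vf$ has compact resolvent, and for every $a\in U$
\[
\dim\ker(\hat\vf-a)=\begin{cases}1&\text{if $\nu(a)=0$ in $J(E_a)$,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{thma}

Thus every zero of $\nu$ is an eigenvalue, and all but finitely many eigenvalues are zeroes of $\nu$. This contains \cite[Theorem A]{DKS}, where the second assertion is obtained for a set of eigenvalues of density one.

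The proof in \cite{DKS} constructs an eigenfunction from each zero of $\nu$, and then compares two counting functions. One is controlled by an expansion of $\nu$ coming from integral mirror symmetry, the other by extending the coherent state bounds of \cite{LST}. Our point is that the construction can be run backwards, so that neither count is needed. Holomorphic functions on the double cover of a strip defined by $E_a$ correspond to pairs of functions on the strip. By two short identities, \eqref{eI} and \eqref{eII}, the eigenvalue equation and the transition law of the regulator line bundle impose the same boundary conditions on such a pair.

The formula that turns a section into an eigenfunction is that of \cite[\S3.2]{DKS}. It appears for one polygon in \cite{KS}, and related formulas were found in \cite{MZ,Za}. The description of the regulator by a line bundle is due to Beilinson, Bloch and Deligne \cite{Be,Bl,Del}. Discreteness of the spectrum for operators of this kind was proved in \cite{KM,LST}. What we add is the boundary value problem, and with it the inverse construction.

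The second theorem concerns the genus-$g$ families cut out by
\begin{align*}
F_{g,g}&=x+y+x^{-g}y^{-g}+\textstyle\sum_{j=1}^g a_j(xy)^{1-j},\\
F_{2g-1,1}&=x+y+x^{1-2g}y^{-1}+\textstyle\sum_{j=1}^g a_jx^{1-j}.
\end{align*}
In each, let $\hat\ua$ be the \emph{maximal conifold point}, the real point of moduli at which the curve has $g$ nodes. Let $R_\gamma\sim2\pi\ay\log a_1$ be the regulator period recalled in \S\ref{S4a}. Put $n:=2g+1$, let $\tilde F$ be $F-a_1$ evaluated at $\hat\ua$, and write $[\cdot]_{\uo}$ for the constant term and $D_2$ for the Bloch--Wigner function.

\begin{thmb}[Theorem \ref{tB}]
For every $g\geq1$,
\begin{align*}
\log n-\sum_{k>0}\frac{(-1)^{k(g+1)}}{kn^k}[\tilde F_{g,g}^k]_{\uo}&=\frac n\pi D_2(1+e^{2\pi\ay g/n}),\\
\log n-\sum_{k>0}\frac{1}{kn^k}[\tilde F_{2g-1,1}^k]_{\uo}&=\frac n\pi D_2(1+e^{2\pi\ay/n}),
\end{align*}
where the series are summed radially. These numbers are the values of $\frac1{2\pi\ay}R_\gamma(\hat\ua)$ modulo $\QQ(1)$ for the two families.
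\end{thmb}

To sum $\sum c_k$ \emph{radially} is to continue the germ $\sum c_k\tau^k$ analytically along $[0,1)$ and let $\tau\to1$. By Abel's theorem this gives the ordinary sum whenever that exists. The statement in \cite{DKS} names no summation method (a regrouping is discussed in their Remark 4.15), but one is needed: Appendix \ref{app} shows that the first series diverges for $g=2$.

In \cite[\S4]{DKS}, and in the sequel \cite{SB}, the periods are found by computing monodromy from series asymptotics, uniformizing the nodal curve, and calculating in the Bloch group. We keep their observation that $\hat\ua$ comes from a Chebyshev polynomial, but write the cycle down explicitly, which makes these three steps unnecessary. The use of Jensen's formula to pass between regulators and Mahler measures is well known \cite{Den,RV,BRV}, and a conifold period of genus one is computed as a Mahler measure in \cite[App.~B]{KMZ}.

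Throughout, $\ZZ(k)=(2\pi\ay)^k\ZZ$ and $\QQ(k)=(2\pi\ay)^k\QQ$. We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ if also $g\lesssim f$.

\section{Quantum curves and regulators}\label{S2}

In \S\S\ref{S2}--\ref{S3} we assume $\Delta\subset\RR\times[-1,1]$, so that
\[
\textstyle\vf=\sum_{\um}a_{\um}x^{m_1}y^{m_2}=A(x)y+B(x)+C(x)y^{-1},
\]
where each of $A$ and $C$ is a power of $x$ times a power of $1+x$. As $\uo$ is the only interior lattice point, $\Delta$ meets the horizontal axis inside $[-1,1]$. Hence $B$ is a nonnegative combination of $x$ and $x^{-1}$; in particular \emph{$B$ is odd}. Taking midpoints between the top and bottom of $\Delta$ shows likewise that the exponents of $AC$ lie in $[-2,2]$.

\subsection{The operator and its form domain}\label{S2a}

Let $S$ be the strip $|\Im z|<\pi$. The Hardy space $H^2(S)$ consists of the holomorphic functions on $S$ with uniformly bounded $L^2$ norms on horizontal lines. By the Paley--Wiener theorem \cite[Ch.~I]{PW}, these are exactly the functions
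\begin{equation}\label{ePW}
\textstyle\int_\RR \Phi(k)e^{\ay kz}\,dk\qquad\text{with}\quad e^{\pi|k|}\Phi\in L^2(\RR).
\end{equation}
The weight $\kappa(z):=\cosh(z/4)$ satisfies $|\kappa|\asymp e^{|\Re z|/4}$ on $\bar S$. Let $\cH$ be the union of the spaces $\kappa^NH^2(S)$ for $N\geq0$. Each $f\in\cH$ has boundary values $f_\pm(r):=f(r\pm\pi\ay)$, attained in $L^2_{\mathrm{loc}}(\RR)$.

With $\hx=r$ and $\hy=-2\pi\ay\partial_r$, the operator $W_{\um}:=e^{m_1\hx+m_2\hy}$ is given for $\um\in\RR^2$ by
\[
(W_{\um}f)(z)=e^{m_1(z-\pi\ay m_2)}f(z-2\pi\ay m_2).
\]
It preserves the span $\cG$ of the Gaussians $e^{-\alpha z^2+cz}$ ($\alpha>0$, $c\in\CC$), and is symmetric there. For $f\in\cG$,
\[
\textstyle I_{\um}(f):=\langle W_{\um}f,f\rangle=\|W_{\um/2}f\|^2=\int_\RR e^{m_1r}|f(r-\pi\ay m_2)|^2\,dr.
\]
So the quadratic form of $\sum a_{\um}W_{\um}$ is
\begin{equation}\label{eq}
q(f)=\int_\RR\left(A|f_-|^2+B|f|^2+C|f_+|^2\right)dr.
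\end{equation}
Here and below, $A,B,C$ are evaluated at $e^r$ whenever they multiply a function of $r$. We write $q(\cdot,\cdot)$ for the associated Hermitian form, and $\hat\vf$ for the Friedrichs extension of $\sum a_{\um}W_{\um}|_{\cG}$.

\begin{lem}\label{lQ}
The operator $\hat\vf$ has compact resolvent, and its form is \eqref{eq} on the domain\footnote{The initial domains in \cite{LST} give the same extension. They lie in $\cQ$ and contain the functions $e^{-z^2+cz}$, of which every Gaussian is a $q$-convergent integral.}
\[
\cQ:=\{f\in\cH\mid f|_\RR\in L^2(\RR),\ q(f)<\infty\}.
\]
\end{lem}

\begin{proof}
Since $W_{\um}W_{\um'}$ is $W_{\um+\um'}$ times a phase, Cauchy--Schwarz gives $I_{(\um+\um')/2}^2\leq I_{\um}I_{\um'}$ on $\cG$. Thus $I_{\um}(f)$ is convex in $\um$, and comparison with the vertices gives
\[
I_{\um}(f)\leq q(f)\qquad\text{for all }\um\in\Delta.
\]
As $\uo$ is interior, $2q$ dominates the form of $\cosh\ve\hx+\cosh\ve\hy$ for small $\ve$. A set of functions on which such a form is bounded is relatively compact in $L^2$ by Rellich's criterion, so the resolvent is compact \cite[Theorems XIII.64--65]{RS}. As $\Delta$ projects onto $-1\leq m_2\leq1$, $q$ also dominates the squared norm of some $\kappa^NH^2(S)$. So the closure of $\cG$ lies in $\cQ$, and the form is still given there by \eqref{eq}.

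Conversely, any $f\in\cQ$ is the limit of $e^{-\ve z^2}f$ in the form norm, so we may suppose that $f$ has Gaussian decay. Let $k_\ve$ be a Gaussian approximate identity. Then $\int_\RR k_\ve(z-s)f(s)\,ds$ is a $q$-convergent integral of elements of $\cG$. By Cauchy's theorem its boundary values are $k_\ve*f_\pm$, so it tends to $f$ in the form norm.
\end{proof}

Consequently $\psi\in\ker(\hat\vf-a)$ if and only if $\psi\in\cQ$ and
\begin{equation}\label{eW}
q(\psi,f)=a\langle\psi,f\rangle
\end{equation}
for all $f\in\cG$, or equivalently for all $f\in\cQ$.

\subsection{The higher normal function}\label{S2b}

Fix $a\in U$, and write $E=E_a$ and $E^*=E\cap(\CC^*)^2$. We call the points of $E\setminus E^*$ \emph{punctures}. On a loop $\ell$ in $E^*$ based at $p_0$, the regulator of $\{-x,-y\}$ has period \cite{Be}
\begin{equation}\label{eR}
R_\ell=\int_\ell\log(-x)\frac{dy}y-\log(-y(p_0))\int_\ell\frac{dx}x\ \in\ \CC/\ZZ(2),
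\end{equation}
with $\log(-x)$ continued along $\ell$. The condition on the edge polynomials makes all tame symbols trivial. So $R_\ell$ vanishes on small loops about punctures, and defines a class $R\in H^1(E,\CC/\ZZ(2))$. By definition, $\nu(a)$ is the image of $R/(2\pi\ay)^2$ in $J(E)=H^1(E,\CC/\ZZ)/H^{1,0}(E)$. Therefore
\begin{equation}\label{eN}
\textstyle\nu(a)=0\iff\text{some $\omega\in\Omega^1(E)$ has $\int_\ell\omega\equiv R_\ell$ for all $\ell$.}
\end{equation}

\section{From normal functions to eigenfunctions and back}\label{S3}

\subsection{Floquet functions}\label{S3a}

Put $x=-e^z$, and let $\tilde E^*\to E^*$ be the resulting cover, with coordinates $(z,y)$. Consider holomorphic functions $\chi$ on $\tilde E^*$ satisfying
\begin{equation}\label{eF}
\chi(z-2\pi\ay,y)=-y\,\chi(z,y).
\end{equation}
For such a function, $|\chi|_E:=|\chi|\,|y|^{\Im z/2\pi}$ descends to $E^*$.

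\begin{defn}
A \emph{Floquet function} is a holomorphic solution of \eqref{eF} with $|\chi|_E$ bounded. We denote the space of these by $\cF_a$.
\end{defn}

The next lemma says that they are the sections of the flat line bundle attached to $R$.

\begin{lem}\label{lF}
\textup{(i)} If $\chi$ is a holomorphic solution of \eqref{eF}, then near each puncture $|\chi|_E\asymp|h|$ for a function $h$ holomorphic on the punctured disk.

\textup{(ii)} $\cF_a$ has dimension $1$ if $\nu(a)=0$, and is zero otherwise.
\end{lem}

\begin{proof}
Let $\ee:=\exp\bigl(\frac{\ay}{2\pi}\int_{p_0}z\frac{dy}y\bigr)$. Continuation along a loop $\ell$ on which $z$ increases by $2\pi\ay k$ multiplies $\ee$ by
\[
\textstyle\exp\bigl(\frac{\ay}{2\pi}\int_\ell z\frac{dy}y\bigr)\bigl(\frac y{y(p_0)}\bigr)^{-k}=(-y)^{-k}e^{-R_\ell/2\pi\ay}.
\]
So the solutions of \eqref{eF} are the products $\chi=h\ee$, where $h$ is a multivalued holomorphic function on $E^*$ with constant multipliers $e^{R_\ell/2\pi\ay}$. These multipliers are trivial about the punctures. Moreover
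\[
2\pi\,d\log\bigl(|\ee|\,|y|^{\Im z/2\pi}\bigr)=\log|y|\,d\arg x-\log|x|\,d\arg y.
\]
In a coordinate $w$ centered at a puncture, this form is $O(\log\frac1{|w|})\,d|w|$ along rays, uniformly in the ray. Its integrals along them are therefore bounded, which proves (i).

Thus $\cF_a$ is the space of those $h$ which are holomorphic on all of $E$. If $h\neq0$ is one, then $dh/h$ is a single-valued form whose residues, the orders of vanishing of $h$, sum to zero. So $h$ has no zeroes, and $\omega=2\pi\ay\,dh/h$ satisfies \eqref{eN}. Any other such function, divided by $h$, is holomorphic on $E$ and hence constant. Conversely, $\omega$ as in \eqref{eN} gives $h=\exp(\frac1{2\pi\ay}\int\omega)$.
\end{proof}

\subsection{A boundary value problem on the strip}\label{S3b}

The functions $\eta:=A(x)y$ and $\eta':=C(x)/y$ are the roots of $T^2+(B+a)T+AC$. They are exchanged by the involution $\iota$ of the double cover $x\colon E\to\mathbb{P}^1$. Their difference $\delta:=\eta-\eta'$ satisfies
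\[
\delta^2=\sD(x):=(B+a)^2-4AC.
\]
Since $E$ has genus one, the binary quartic $x^2\sD(x)$ has four distinct roots in $\mathbb{P}^1$. So the zeroes of $\sD$ in $\CC^*$ are simple, and $\sD$ has poles at both $0$ and $\infty$. As $r=\Re z\to\pm\infty$, we therefore have
\begin{equation}\label{eE}
|B|+|\eta|+|\eta'|\lesssim e^{|r|}\lesssim|\delta|^2.
\end{equation}

Let $X$ be the smooth double cover $\delta^2=\sD(-e^z)$ of the strip $|\Im z|<2\pi$. Holomorphic functions $\chi$ on $X$ correspond to pairs $(u,\psi)$ of holomorphic functions on that strip, by
\begin{equation}\label{eP}
\chi=u+\eta\psi,\qquad\psi=\frac{\chi-\chi\circ\iota}{\delta}.
\end{equation}
As $AC$ can vanish in $\CC^*$ only at $x=-1$, the surface $X$ is the part of $\tilde E^*$ over the strip, with any punctures over $z=0$ filled in. Near these $|\chi|_E\asymp|\chi|$, because $\Im z\cdot\log|y|\to0$.

For $\psi\in\cH$, define
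\[
\Gamma_-\psi:=C\psi_+,\qquad\Gamma_+\psi:=(B+a)\psi_+-A\psi_-.
\]
These occur in two identities. First, on $\partial S$ we have $x=e^r$ and $Ay^2=-(B+a)y-C$. So $\chi=u+\eta\psi$ satisfies
\begin{equation}\label{eI}
\chi(r-\pi\ay,y)+y\,\chi(r+\pi\ay,y)=(u_--\Gamma_-\psi)+y\,(u_+-\Gamma_+\psi).
\end{equation}
Second, put $f^*(z):=\overline{f(\bar z)}$. If $f\in\kappa^{-N}H^2(S)$ with $N$ large enough (depending on $\psi$), then
\begin{equation}\label{eII}
q(\psi,f^*)-a\langle\psi,f^*\rangle=\int_\RR\left(f_-\Gamma_-\psi-f_+\Gamma_+\psi\right)dr.
\end{equation}
Indeed, the left side is $\int(A\psi_-f_++C\psi_+f_-+(B-a)\psi f)\,dr$. Because $B$ is odd, the last term is the integral of $-(B(-e^z)+a)\psi f$ over $\RR$. Moving this contour to $\RR+\pi\ay$ gives \eqref{eII}.

\begin{thm}\label{tA}
For each $a\in U$, the map $\chi\mapsto\psi$ of \eqref{eP} is an isomorphism from $\cF_a$ onto $\ker(\hat\vf-a)$.
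\end{thm}

\begin{proof}
\emph{From $\chi$ to $\psi$.} A Floquet function $\chi$ is holomorphic on $X$, and grows at most exponentially over $\bar S$. So $u,\psi\in\cH$. The left side of \eqref{eI} vanishes for both values of $y$, whence
\begin{equation}\label{eB}
u_-=\Gamma_-\psi,\qquad u_+=\Gamma_+\psi.
\end{equation}
In particular $\psi=0$ forces $u=0$, so the map is injective. The right side of \eqref{eII} is now $\int_{\partial S}uf\,dz=0$. Thus \eqref{eW} holds for every $f$ of Gaussian decay on $\bar S$.

It remains to see that $\psi\in\cQ$. We have $|\chi|^2\lesssim1$ over $\RR$ and $|\chi|^2\lesssim|y|^{\mp1}$ over $\RR\pm\pi\ay$. For large $|r|$, this gives
\[
|\psi|^2\lesssim|\delta|^{-2},\qquad A|\psi_-|^2+C|\psi_+|^2\lesssim(|\eta|+|\eta'|)\,|\delta|^{-2}.
\]
By \eqref{eE}, $\psi\in L^2(\RR)$ and the integrand of $q(\psi)$ is bounded. Put $f=e^{-\ve z^2}\psi$ in \eqref{eW} and take real parts:
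\[
\int_\RR e^{-\ve r^2}\Bigl\{e^{\ve\pi^2}\cos(2\pi\ve r)\bigl(A|\psi_-|^2+C|\psi_+|^2\bigr)+B|\psi|^2\Bigr\}dr\leq|a|\,\|\psi\|^2.
\]
The integrand is nonnegative for $|r|\leq\frac1{4\ve}$, and the rest of the line contributes $O(e^{-1/(16\ve)})$. Letting $\ve\to0$, Fatou's lemma gives $q(\psi)<\infty$.

\emph{From $\psi$ to $\chi$.} Let $\psi\in\ker(\hat\vf-a)$. Fix a large $N$ and take $f=\kappa^{-N}e^{-\ay kz}$ in \eqref{eII}, for $k\in\RR$. The left side vanishes, as $f^*\in\cQ$. So the Fourier transforms $\Phi_\pm\in L^2(\RR)$ of $\kappa_\pm^{-N}\Gamma_\pm\psi$ satisfy
\[
e^{-\pi k}\Phi_-(k)=e^{\pi k}\Phi_+(k)=:2\pi\,\Phi(k).
\]
Hence $e^{\pi|k|}\Phi\in L^2$, and $\kappa^N$ times \eqref{ePW} is a function $u\in\cH$ satisfying \eqref{eB}.

We can rewrite \eqref{eB} as
\[
\begin{pmatrix}u_-\\ \psi_-\end{pmatrix}=M(e^r)\begin{pmatrix}u_+\\ \psi_+\end{pmatrix},\qquad M:=\begin{pmatrix}0&C\\-1/A&(B+a)/A\end{pmatrix}.
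\]
The matrix $M(-e^z)$ is holomorphic and invertible off $\ZZ(1)$. By Morera's theorem, this relation continues $u$ and $\psi$ across $\partial S$ to $|\Im z|<2\pi$. By \eqref{eI}, the function $\chi:=u+\eta\psi$ on $X$ obeys \eqref{eF} wherever both sides are defined. So it extends to a holomorphic solution of \eqref{eF} on $\tilde E^*$.

We must show that $|\chi|_E$ is bounded near each puncture. Over $x=-1$ this holds because $\chi$ is holomorphic on $X$. At a puncture over $x=0$ or $\infty$, take a local coordinate $w$, and $h$ as in Lemma \ref{lF}(i). Since $x$ has degree two, $e^{|r|}\lesssim|w|^{-2}$. Since $u,\psi\in\cH$, some $w^jh$ is square-integrable on the punctured disk, and so $h$ is meromorphic. If it had a pole, then along $\Im z=-\pi$ we would get
\[
e^{|r|}\lesssim|h|^2\asymp\frac{|C\psi_++Ay\psi_-|^2}{|y|}\leq2|\eta'|\,C|\psi_+|^2+2|\eta|\,A|\psi_-|^2.
\]
By \eqref{eE}, the integrand of $q(\psi)$ would then be bounded away from zero on a half-line. This contradicts $\psi\in\cQ$, so $\chi\in\cF_a$.
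\end{proof}

Together with Lemmas \ref{lQ} and \ref{lF}(ii), this proves Theorem A.

\begin{rem}
Theorem A is silent only about the finitely many $a\notin U$. For a unit eigenvector $\psi$, put $\xi_1=\langle\hx\psi,\psi\rangle$ and $\xi_2=\langle\hy\psi,\psi\rangle$. Jensen's inequality gives $I_{\um}(\psi)>e^{m_1\xi_1+m_2\xi_2}$ for each exponent $\um$ of $\vf$; it is strict because $m_1\hx+m_2\hy$ has no eigenvectors. So every eigenvalue exceeds $\mu:=\min\vf(\RR_{>0}^2)$, as expected in \cite[Remark 3.5]{DKS}. Granting the fact recalled in \cite[\S3.1]{DKS} that $E_a$ is smooth for $|a|>\mu$, the spectrum is therefore exactly the zero locus of $\nu$.
\end{rem}

\section{Conifold periods via Jensen's formula}\label{S4}

This section is independent of \S\ref{S3}. We refer to $F_{g,g}$ as case (a) and to $F_{2g-1,1}$ as case (b).

\subsection{Preliminaries and statement}\label{S4a}

Substitute $(x,y)=(v/s,1/(vs))$ in case (a), and $(x,y)=(s^2,vs^{2-n})$ in case (b). Each substitution is a double cover of the torus, with involution $(s,v)\mapsto(-s,-v)$. It turns $F$ into a power of $s$ times $P(s)+v+v^{-1}$, where $P$ is the odd polynomial
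\[
\textstyle\text{(a)}\ \ s^n+\sum_ja_js^{2j-1},\qquad\qquad\text{(b)}\ \ s^n+\sum_ja_js^{n-2j}.
\]
The curve $F=0$ has $g$ nodes exactly when $P$ has $2g$ simple critical points with critical values $\pm2$. In that case $n^2(P^2-4)=(s^2-4\lambda^2)P'^2$ for some $\lambda$. This is Chebyshev's equation, so $P(2\lambda\cos\alpha)=\pm2\cos n\alpha$ and $\lambda^{2n}=1$. Real coefficients force $\lambda^2=1$. As in \cite[\S4.3]{DKS}, $\hat\ua$ therefore corresponds to the polynomial $\hat P$ with
\[
\hat P(2\cos\alpha)=2\cos n\alpha,\qquad\hat P(s)=s^n-ns^{n-2}+\dots+(-1)^gns.
\]
Thus $\hat a_1=(-1)^gn$ in case (a), and $\hat a_1=-n$ in case (b).

The cycle $\gamma$ of \cite{DKS} is the one whose period, for $|a_1|$ large relative to the other moduli, is
\begin{equation}\label{eS}
\frac{R_\gamma}{2\pi\ay}\equiv\log a_1-\sum_{k>0}\frac{(-a_1)^{-k}}k[(F-a_1)^k]_{\uo}\mod\QQ(1).
\end{equation}
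We continue it to $\hat\ua$ along the ray $a_1=\hat a_1/\tau$, $0<\tau\leq1$, with $a_j=\hat a_j$ for $j>1$. For small $\tau$, the right side of \eqref{eS} is congruent to
\[
L(\tau):=\log\frac n\tau-\sum_{k>0}\frac{(-\hat a_1)^{-k}}k[\tilde F^k]_{\uo}\,\tau^k.
\]
So Theorem B amounts to the following.

\begin{thm}\label{tB}
The function $L$ continues real-analytically to $(0,1)$, where it is congruent to $\frac1{2\pi\ay}R_\gamma$ modulo $\QQ(1)$. Its limit at $\tau=1$ is $\frac n\pi D_2(1+e^{2\pi\ay g/n})$ in case \textup{(a)}, and $\frac n\pi D_2(1+e^{2\pi\ay/n})$ in case \textup{(b)}.
\end{thm}

We will obtain $\gamma$ by following one root of $P(s)+2\cos\theta$ as $v=e^{\ay\theta}$ moves around the unit circle.

\begin{lem}\label{lR}
For $0<\tau\leq1$, the polynomial $P(s)+2\cos\theta$ has a real root $s(\theta)$, continuous in $(\cos\theta,\tau)$ and simple for $\tau<1$, with the following properties in the two cases.

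\textup{(a)} It is the only root in $|s|\leq2\sin\frac\pi{2n}$ on the real line, and $P(s)/s$ does not vanish there.

\textup{(b)} It is the largest real root, and $s(\theta)\geq1$.
\end{lem}

\begin{proof}
Put $c=n(\tau^{-1}-1)\geq0$. In case (a), $(-1)^gP=(-1)^g\hat P+cs$. On the given interval $(-1)^g\hat P$ increases from $-2$ to $2$, and $P'(0)=a_1\neq0$. All the claims follow.

In case (b), the equation reads $s^{2-n}(\hat P(s)+2\cos\theta)=c$. The roots $s_j$ of $\hat P+2\cos\theta$ are real, their sum is zero, and the largest, $s_1$, is at least $2\cos\frac\pi n\geq1$. For $s>s_1$, applying $s\partial_s\log$ to the left side gives
\[
\textstyle2-n+\sum_j(1-s_j/s)^{-1}\geq2-n+\sum_j(1+s_j/s)=2.
\]
So the left side increases from $0$ to $\infty$ on $[s_1,\infty)$, with positive derivative for $s>s_1$.
\end{proof}

\subsection{Evaluation of the periods}\label{S4b}

\begin{proof}[Proof of Theorem \ref{tB}]
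Put $G:=P(s)/s$ in case (a), and $G:=s^2$ in case (b). By Lemma \ref{lR},
\[
\Lambda(\tau):=\frac1\pi\int_0^\pi\log|G(s(\theta))|\,d\theta
\]
is real-analytic on $(0,1)$ and continuous on $(0,1]$.

First, $2\pi\ay\Lambda$ is a regulator period modulo $\QQ(2)$. Here we may compute with symbols modulo torsion, and so ignore signs. In case (b) we have $\{x,y\}\equiv\{G,v\}$. Its period on the loop $(s(\theta),e^{\ay\theta})$, $0\leq\theta\leq2\pi$, is $\int\log G\,\frac{dv}v=2\pi\ay\Lambda$. In case (a) the curve is $x+y+G=0$, so that $y=-G/(1+t)$ with $t:=x/y=v^2$. Hence $\{x,y\}\equiv\{t,y\}\equiv\{G,t^{-1}\}$. Since $s(\pi)=-s(0)$, the arc $(s(\theta),e^{-\ay\theta})$, $0\leq\theta\leq\pi$, closes up on the compactified curve $F=0$. Along it $G$ is real and nonzero and $t^{-1}=e^{2\ay\theta}$, so the period is again $2\pi\ay\Lambda$.

Next, $L=\Lambda$ for small $\tau$. Expanding the logarithm shows that $L$ is the mean of $\log|F|$ over $|x|=|y|=1$. This is the mean of $\log|P(s)+2\cos\theta|$ over $\theta$ and $|s|=1$. By Jensen's formula, it equals the mean over $\theta$ of $\sum\log|s|$, summed over the roots outside the unit circle. Rouch\'e's theorem locates them. In case (a) they are all the roots but $s(\theta)$, and their product has modulus $|G(s(\theta))|$. In case (b) they are $s(\theta)$ and $-s(\pi-\theta)$. Either way the mean is $\Lambda$. For large $|a_1|$ this computation is unchanged if $a_2,\dots,a_g$ vary over nearby real values. So our loop has the period \eqref{eS}, and is the cycle $\gamma$.

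Finally, set $\tau=1$. Then $s(\theta)=2\cos\alpha$ with $\cos n\alpha=-\cos\theta$. As $\theta$ runs over $[0,\pi]$, $\alpha$ runs at constant speed over $[\frac{g\pi}n,\frac{(g+1)\pi}n]$ in case (a), and over $[0,\frac\pi n]$ in case (b). Using $\int_0^\pi\log|2\cos\alpha|\,d\alpha=0$, we find
\begin{align*}
\text{(a)}\quad\Lambda(1)&=-\frac n\pi\int_{g\pi/n}^{(g+1)\pi/n}\log|2\cos\alpha|\,d\alpha=\frac{2n}\pi\int_0^{g\pi/n}\log(2\cos\alpha)\,d\alpha,\\
\text{(b)}\quad\Lambda(1)&=\frac{2n}\pi\int_0^{\pi/n}\log(2\cos\alpha)\,d\alpha.
\end{align*}
The theorem now follows from Clausen's integral
\[
D_2(1+e^{2\ay\beta})=-D_2(-e^{2\ay\beta})=2\int_0^\beta\log(2\cos\alpha)\,d\alpha\qquad(0\leq\beta<\tfrac\pi2).\qedhere
\]
\end{proof}

\appendix
\section{A divergent series}\label{app}

We show that the first series in Theorem B has unbounded terms when $g=2$. Nothing above depends on this. Here $\tilde F=x+y-5(xy)^{-1}+(xy)^{-2}$, and its restriction to the diagonal is $p(w)=2w-5w^{-2}+w^{-4}$. We have
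\[
w^5p'(w)=2(w^2+w-1)(w^3-w^2+2w+2).
\]
Let $w_0\approx0.8253+1.5469\,\ay$ be a root of the cubic. Put $\rho:=|w_0|$ and $\lambda:=p(w_0)\approx2.516+4.543\,\ay$, so that $|\lambda|\approx5.19$.

Parametrize the torus $|x|=|y|=\rho$ by $(we^{\ay\phi},we^{-\ay\phi})$. Then $|\tilde F|^2$ is a strictly convex function of $\cos\phi$, so its maxima lie on the diagonal. There $\rho^8|p|^2$ is a quintic in $c=\cos\arg w$. Its derivative, with coefficients rounded to integers, is
\[
5301c^4-16198c^2-123c+3387.
\]
This alternates in sign at $c=-2,-1,0,1,2$. So the maximum on $[-1,1]$ occurs either at $c=-1$ or at the simple root in $(0,1)$, which must be $\cos\arg w_0$. As $|p(-\rho)|\approx5.03<|\lambda|$, it occurs at the latter.

Thus $|\tilde F|$ is maximal on the torus exactly at $(w_0,w_0)$ and its conjugate. Both are critical points of $\tilde F$. They are nondegenerate maxima, since the root above is simple and $\Re(w_0/\lambda)>0$. Laplace's method gives
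\[
k\,[\tilde F^k]_{\uo}=\Re(K\lambda^k)+o(|\lambda|^k)
\]
for some $K\neq0$. Since $\lambda\notin\RR$ and $|\lambda|>5$, the terms $[\tilde F^k]_{\uo}/(k5^k)$ are unbounded.

\begin{thebibliography}{CGM}

\bibitem[Be]{Be} A. Beilinson, \emph{Higher regulators and values of $L$-functions of curves}, Funct. Anal. Appl. 14 (1980), 116--118.

\bibitem[Bl]{Bl} S. Bloch, \emph{The dilogarithm and extensions of Lie algebras}, in ``Algebraic $K$-theory, Evanston 1980'', 1--23, Lecture Notes in Math. 854, Springer, 1981.

\bibitem[BRV]{BRV} D. Boyd, F. Rodriguez-Villegas, and N. Dunfield, \emph{Mahler's measure and the dilogarithm (II)}, arXiv:math/0308041.

\bibitem[CGM]{CGM} S. Codesido, A. Grassi, and M. Mari\~no, \emph{Spectral theory and mirror curves of higher genus}, Ann. Henri Poincar\'e 18 (2017), 559--622.

\bibitem[Del]{Del} P. Deligne, \emph{Le symbole mod\'er\'e}, Publ. Math. IH\'ES 73 (1991), 147--181.

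\bibitem[Den]{Den} C. Deninger, \emph{Deligne periods of mixed motives, $K$-theory and the entropy of certain $\ZZ^n$-actions}, J. Amer. Math. Soc. 10 (1997), 259--281.

\bibitem[DKS]{DKS} C. Doran, M. Kerr, and S. Sinha Babu, \emph{$K_2$ and quantum curves}, arXiv:2110.08482.

\bibitem[GHM]{GHM} A. Grassi, Y. Hatsuda, and M. Mari\~no, \emph{Topological strings from quantum mechanics}, Ann. Henri Poincar\'e 17 (2016), 3177--3235.

\bibitem[KM]{KM} R. Kashaev and M. Mari\~no, \emph{Operators from mirror curves and the quantum dilogarithm}, Commun. Math. Phys. 346 (2016), 967--994.

\bibitem[KMZ]{KMZ} R. Kashaev, M. Mari\~no, and S. Zakany, \emph{Matrix models from operators and topological strings, 2}, arXiv:1505.02243.

\bibitem[KS]{KS} R. Kashaev and S. Sergeev, \emph{Spectral equations for the modular oscillator}, Rev. Math. Phys. 30 (2018), 1840009.

\bibitem[LST]{LST} A. Laptev, L. Schimmer, and L. Takhtajan, \emph{Weyl type asymptotics and bounds for the eigenvalues of functional-difference operators for mirror curves}, Geom. Funct. Anal. 26 (2016), 288--305.

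\bibitem[MZ]{MZ} M. Mari\~no and S. Zakany, \emph{Exact eigenfunctions and the open topological string}, arXiv:1606.05297.

\bibitem[PW]{PW} R. Paley and N. Wiener, \emph{Fourier transforms in the complex domain}, Colloq. Publ. 19, AMS, 1934.

\bibitem[RS]{RS} M. Reed and B. Simon, \emph{Methods of modern mathematical physics IV: Analysis of operators}, Academic Press, 1978.

\bibitem[RV]{RV} F. Rodriguez Villegas, \emph{Modular Mahler measures I}, in ``Topics in number theory'', 17--48, Kluwer, 1999.

\bibitem[SB]{SB} S. Sinha Babu, \emph{Integral regulators on mirror curves with mass parameter}, arXiv:2407.18356.

\bibitem[Za]{Za} S. Zakany, \emph{Quantized mirror curves and resummed WKB}, J. High Energy Phys. 2019, no. 5, 114.

\end{thebibliography}
\end{document}
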